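\documentclass[leqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Height}{\operatorname{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
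\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Completions of splinters in prime and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct noncatenary local splinters in mixed characteristic and in prime characteristic which are Henselian UFDs with an isolated singularity, and whose maximal chains of primes have prescribed lengths. We characterize the complete local rings which are completions of splinters, and those which are completions of weakly $F$-regular rings. The two classes differ in prime characteristic: there is a two-dimensional local UFD which is a splinter but is not weakly $F$-regular.
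\end{abstract}

\maketitle

\section{Introduction}

A Noetherian ring $R$ is a \emph{splinter} if it is a direct summand, as an $R$-module, of each of its module-finite extension rings. A local domain is \emph{catenary} exactly when all of its maximal chains of primes have the same length. For rings containing $\mathbb{Q}$ the splinter condition amounts to normality. In that setting Ogoma's example \cite{Ogo80} is a noncatenary splinter, and Heitmann's theorem on completions of UFDs \cite{Hei93} determines all completions of splinters.

The condition is much more restrictive when the residue characteristic is $p>0$. Building on \cite{LR01}, Loepp and Simpson \cite{LS24} found a noncatenary splinter of characteristic $p$, which is even weakly $F$-regular. They asked whether such a ring can be a UFD, and whether there are examples in mixed characteristic \cite[Questions 2 and 4]{LS24}. We answer both questions, and we determine which chain lengths can occur.

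\begin{Theoremx}\label{main:chains} (= Theorem \ref{thm:chains})
Let $k$ be a field of characteristic $p>0$ and let $L$ be a finite nonempty set of integers $\geq 2$. Both in characteristic $p$ and in mixed characteristic, there is a Henselian local splinter with residue field $k$ and an isolated singularity for which $L$ is the set of lengths of maximal chains of primes. It can be chosen to be a UFD if $\min L\geq 3$, and in characteristic $p$ to be strongly $F$-regular as well.
\end{Theoremx}

When $|L|\geq 2$, both lower bounds are necessary (Remark \ref{rem:sharp}). Noncatenary UFDs, with no splinter condition imposed, are constructed in \cite{Hei93,ABKLS19,BL24,DL25}.

The example of \cite{LS24} comes from a sufficient condition for a complete local ring $T$ of characteristic $p$ to be the completion of a weakly $F$-regular domain. For splinters we give a necessary and sufficient condition, valid in all characteristics. Let $\Pi$ be the prime subring of $T$. We call a finite $T$-algebra \emph{smoothly defined} if it has the form $T\otimes_RR'$, where $R$ is a finitely generated $\Pi$-algebra, $R\subseteq R'$ is a module-finite extension, and $R\to T$ sends the punctured spectrum of $T$ into the smooth locus of $R$ over $\Pi$.

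\begin{Theoremx}\label{main:splinter} (= Theorem \ref{thm:splinter})
For a complete local ring $T$ with $\dim T\geq1$, the following are equivalent:
\begin{enumerate}
\item $T$ is the completion of a local splinter;
\item $T$ is the completion of a local splinter which is a UFD with an isolated singularity;
\item $\Pi$ is a domain, $T$ is flat over $\Pi$, $\depth T\geq 1$, and $T\to S$ splits for every smoothly defined finite $T$-algebra $S$.
\end{enumerate}
\end{Theoremx}

Condition (3) involves infinitely many algebras. To prove Theorem \ref{main:chains} we use the following sufficient condition, which asks for a single pure map. It extends \cite[Theorem B and Corollary 2.20]{LS24} to mixed characteristic, with splinters in place of weakly $F$-regular rings. Following \cite{BMP24}, a ring is \emph{perfectoid pure} if it has a pure ring map to a perfectoid ring. In characteristic $p$ this means $F$-pure.

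\begin{Theoremx}\label{main:perfectoid} (= Theorem \ref{thm:perfectoid} and Corollary \ref{cor:powerseries})
Let $(T,\fm)$ be a complete local ring of residue characteristic $p>0$ in which $p$ is zero or a nonzerodivisor.
\begin{enumerate}
\item Suppose there are a perfectoid $T$-algebra $B$ and an element $h\in\sqrt{\fm B}$ such that the $T$-linear map $T\to B$, $1\mapsto h$, is pure. Then $T$ satisfies the conditions of Theorem \ref{main:splinter}.
\item $T\llbracket X\rrbracket$ is the completion of a splinter if and only if $T$ is perfectoid pure.
\end{enumerate}
\end{Theoremx}

The closest earlier work in mixed characteristic that we know of is by Baily, Dovgodko, Simpson and Westbrook \cite{BDSW25}. They relate the deformation problem for perfectoid purity of complete Gorenstein rings to deformation problems for non-excellent Gorenstein domains. Gorenstein rings are catenary, so Theorem \ref{main:chains} lies outside that setting.

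We next show that the hypotheses of \cite[Theorem B]{LS24} are necessary, which answers \cite[Question 3]{LS24}. We also remove the Gorenstein hypothesis from \cite[Theorem D]{LS24}.

\begin{Theoremx}\label{main:wfr} (= Theorem \ref{thm:wfr})
A complete local ring $(T,\fm)$ of characteristic $p>0$ and positive dimension is the completion of a weakly $F$-regular ring if and only if
\[
\fm z^{q}\subseteq I^{[q]}\text{ for all }q=p^e\gg0\quad\Longrightarrow\quad z\in I
\]
for every $\fm$-primary ideal $I$ and every $z\in T$. In that case $T$ is the completion of an $F$-regular UFD with an isolated singularity.
\end{Theoremx}

Weakly $F$-regular rings are splinters. The converse is conjectured for excellent rings, and is known for those which are $\mathbb{Q}$-Gorenstein \cite{Sin99}. By comparing the two classes of completions we find that it fails for Noetherian rings.

\begin{Theoremx}\label{main:notwfr} (= Corollaries \ref{cor:tree} and \ref{cor:both})
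In every prime characteristic there is a two-dimensional local UFD which is a splinter and is not weakly $F$-regular. There is also a three-dimensional local splinter which is neither catenary nor weakly $F$-regular.
\end{Theoremx}

The first ring has completion $k\llbracket a,b,c,d\rrbracket/(ac,ad,bd)$. Neither ring is excellent, so Theorem \ref{main:notwfr} does not decide the conjecture for excellent rings.

\subsection*{Conventions and organization of the article}
Local rings are Noetherian. Throughout, $(T,\fm,k)$ is a complete local ring with prime subring $\Pi$, and $\Spec^\circ$ denotes the punctured spectrum. A \emph{precompletion} of $T$ is a local subring $(A,\fm\cap A)$ for which $\wh A\to T$ is an isomorphism. It has an \emph{isolated singularity} if $A_\fq$ is regular for all $\fq\in\Spec^\circ A$. The letter $q$ denotes a power of $p$. We call a domain $A$ of characteristic $p$ \emph{strongly $F$-regular} if for each $c\neq0$ there is a $q$ for which the map $A\to A^{1/q}$, $1\mapsto c^{1/q}$, is pure. Such a ring is \emph{$F$-regular}, that is, all of its localizations are weakly $F$-regular.

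We write $E$ for the injective hull of $k$ over $T$, which is also the injective hull over any precompletion $A$, and $u$ for a generator of its socle. An $A$-linear map $A\to N$, $1\mapsto h$, is pure if and only if $u\otimes h\neq0$ in $E\otimes_AN$ \cite[Lemma 2.1(e)]{HH95}. For finitely generated $N$, pure maps split. If $N$ is a $T$-module, then $E\otimes_AN=E\otimes_TN$. Local splinters are normal domains \cite[Lemma 2.1.1]{DT23}.

Section \ref{sec:construction} contains the construction of precompletions used throughout. Theorems \ref{main:splinter} and \ref{main:perfectoid} are proved in Section \ref{sec:splinter}. Section \ref{sec:wfr} treats Theorem \ref{main:wfr} and the first half of Theorem \ref{main:notwfr}. The noncatenary examples are in Section \ref{sec:noncatenary}, and Section \ref{sec:questions} lists some questions.

\section{Precompletions with an isolated singularity}\label{sec:construction}

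Call $T$ \emph{admissible} if $\Pi$ is a domain, $T$ is flat over $\Pi$, and $\depth T\geq1$. The completion of a local domain of positive dimension is admissible. Heitmann \cite{Hei94} constructed precompletions with an isolated singularity, including factorial ones when $\depth T\geq 2$. We need in addition smoothness over $\Pi$ and control of the contraction of one prime, so we give a construction from scratch. It adjoins general elements, as Heitmann does, and it deduces the Noetherian property from flatness away from a closed set, as in \cite{HRW97}. The elements are chosen to kill Koszul homology.

A set is \emph{small} if it is countable or has cardinality less than $|k|$.

\begin{lemma}\label{lem:avoid}\cite[Lemmas 2 and 3]{Hei93}
The ideal $\fm^2$ is not contained in the union of a small family of cosets of nonmaximal primes of $T$.
\end{lemma}

We use this to specialize variables while preserving flatness.

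\begin{lemma}\label{lem:specialize}
Let $R\subseteq T$ be a small subring, let $\fp\in\Spec^\circ T$, and let $Y=Y_1,\dots,Y_r$ be variables. There are $t_1,\dots,t_r\in\fm^2$ with the following properties.
\begin{enumerate}
\item[(a)] If $f\in R[Y]$ and $f(t)\in\fp$, then all coefficients of $f$ lie in $\fp$.
\item[(b)] Let $D\subseteq R[Y]$ be a subring and let $Q\in\Spec^\circ T$. If $T_Q[Y]$ is flat over $D$, then the map $D\to T_Q$ given by $Y\mapsto t$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the small family of modules $M=T[Y]/IT[Y]$ and $M=T[Y]/(\fp,I)T[Y]$, where $I$ runs over the finitely generated ideals of $R[Y]$. Suppose $t_1,\dots,t_{i-1}$ have been chosen. The modules $M/(Y_1-t_1,\dots,Y_{i-1}-t_{i-1})M$ have a small set of associated primes $\fQ\subseteq T[Y]$. For each of them, $\{t\in T\mid Y_i-t\in\fQ\}$ is empty or a coset of $\fQ\cap T$. By Lemma \ref{lem:avoid} we may choose $t_i\in\fm^2$ so that $Y_i-t_i\notin\fQ$ whenever $\fQ\cap T\neq\fm$. In this way $Y-t$ becomes a weakly regular sequence on $M\otimes_TT_Q$ for every $M$ in the family and every $Q\in\Spec^\circ T$.

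If (a) failed for $f$, then $Y-t$ would be a regular sequence of length $r$ in the local ring of $\kappa(\fp)[Y]/(f)$ at the point $t$. That ring has dimension $r-1$, a contradiction. For (b), let $I\subseteq D$ be a finitely generated ideal. Then
\[
\Tor_1^D(D/I,T_Q)=\Tor_1^{T_Q[Y]}(T_Q[Y]/IT_Q[Y],T_Q)=H_1(Y-t;T_Q[Y]/IT_Q[Y])=0.\qedhere
\]
\end{proof}

\begin{setting}\label{set:x}
Let $T$ be admissible, let $\fp\in\Spec^\circ T$, and put $\fp_0=\fp\cap\Pi$. Write $\fm=(a_1,\dots,a_n)$. Apply Lemma \ref{lem:specialize} with $R=\Pi[a]$ and $D=\Pi[a_1+Y_1,\dots,a_n+Y_n]$, and set $x_j=a_j+t_j$. The $x_j$ generate $\fm$, and the map $\Pi[X_1,\dots,X_n]\to T_Q$, $X_j\mapsto x_j$, is flat for all $Q\in\Spec^\circ T$. Hence $R_0:=\Pi[x]$ is a polynomial ring in the $x_j$. Since $\depth T\geq1$, each $x_j$ is a nonzerodivisor of $T$. By (a) we have $\fp\cap R_0=\fp_0R_0$, and in particular $x_1\notin\fp$.
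\end{setting}

\begin{definition}\label{def:P}
In Setting \ref{set:x}, a ring $R$ with $R_0\subseteq R\subseteq T$ is a \emph{P-subring} if:
\begin{enumerate}
\item $T[1/x_j]$ is flat over $R$ for every $j$;
\item every finite subset of $R$ lies in a finitely generated $R_0$-subalgebra $C\subseteq R$ such that $C[1/x_j]$ is a polynomial ring over $R_0[1/x_j]$ for every $j$;
\item $\fp T[1/x_1]\cap R[1/x_1]=\fp_0R[1/x_1]$.
\end{enumerate}
\end{definition}

The ring $R_0$ is a P-subring, as is the union of a chain of P-subrings. Every P-subring is a domain by (2). We write $K_\bullet(x;-)$ and $H_\bullet(x;-)$ for the Koszul complex on $x_1,\dots,x_n$ and its homology. The next lemma is the only extension step that we need.

\begin{lemma}\label{lem:step}
Let $R$ be a small P-subring and let $\eta\in H_i(x;T/R)$. There is a P-subring $R'$, finitely generated over $R$, such that $\eta$ maps to zero in $H_i(x;T/R')$.
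\end{lemma}

\begin{proof}
Represent $\eta$ by $w=\sum_{|J|=i}w_Je_J\in K_i(x;T)$, so that $\partial w\in K_{i-1}(x;R)$. Take a variable $Y_N$ for each subset $N\subseteq\{1,\dots,n\}$ with $|N|=i+1$, and put
\[
\wt v=w+\partial\Big(\sum_NY_Ne_N\Big)\in K_i(x;T[Y]),\qquad D=R[\wt v_J\mid |J|=i]\subseteq R[w][Y].
\]
Fix $j$. For $j\notin J$ we have
\[
\wt v_J=w_J\pm x_jY_{J\cup\{j\}}+\sum_{l\notin J\cup\{j\}}\pm x_lY_{J\cup\{l\}}.
\]
Therefore
\begin{equation}\label{eq:variables}
\{\wt v_J\}_{j\notin J}\cup\{Y_N\}_{j\notin N}\ \text{ is a system of variables for $T[1/x_j][Y]$ over $T[1/x_j]$.}
\end{equation}
For $j\in J$, the coefficient of $e_{J\setminus\{j\}}$ in the equation $\partial\wt v=\partial w$ expresses $x_j\wt v_J$ as an $R_0$-linear combination of a coordinate of $\partial w$ and the $\wt v_{J'}$ with $j\notin J'$. So if $C\subseteq R$ is an $R_0$-subalgebra containing the coordinates of $\partial w$, then
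\begin{equation}\label{eq:polynomial}
C[\wt v][1/x_j]=C[1/x_j][\wt v_J\mid j\notin J],
\end{equation}
and this is a polynomial ring over $C[1/x_j]$. Taking $C=R$, we see that $D[1/x_j]$ is a domain over which $T[1/x_j][Y]$ is flat.

Choose $t$ by applying Lemma \ref{lem:specialize} to $R[w]$. Let $v$ be the value of $\wt v$ at $Y=t$, and let $R'=R[v]$. As $w-v$ is a boundary and $v\in K_i(x;R')$, the class $\eta$ dies in $H_i(x;T/R')$.

By Lemma \ref{lem:specialize}(b), the map $D[1/x_j]\to T[1/x_j]$ is flat. Its source is a domain and its target is nonzero, so it is injective. Thus $D[1/x_j]\cong R'[1/x_j]$, which gives condition (1) of Definition \ref{def:P}. Condition (2) follows from \eqref{eq:polynomial}, using the subalgebras $C[v]$ with $C$ as in condition (2) for $R$.

For (3), let $f$ be a polynomial over $R$ whose value at $(v_J)_{1\notin J}$ lies in $\fp$. By Lemma \ref{lem:specialize}(a), its value at $(\wt v_J)_{1\notin J}$ lies in $\fp T[Y]$. By \eqref{eq:variables} the coefficients of $f$ lie in $\fp T[1/x_1]$, hence in $\fp_0R[1/x_1]$. Together with \eqref{eq:polynomial} this proves (3).
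\end{proof}

We can now build the precompletion.

\begin{theorem}\label{thm:construction}
Let $T$ be admissible and let $\fp\in\Spec^\circ T$. There is a precompletion $A$ of $T$ such that:
\begin{enumerate}
\item $A$ is the directed union of finitely generated $\Pi$-subalgebras $R$ for which $\Spec^\circ T$ maps into the smooth locus of $R$ over $\Pi$;
\item $A$ is a domain with an isolated singularity;
\item $\fp\cap A=(0)$ if $\fp\cap\Pi=(0)$, and otherwise $A_{\fp\cap A}$ is a DVR of mixed characteristic;
\item $A$ is a UFD if $\depth T\geq2$. In particular, $A$ is a UFD if it is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=\max(\aleph_0,|k|)$, viewed as an initial ordinal. The Koszul homology of $T$ is finite dimensional over $k$, so $|H_i(x;T/R)|\leq\lambda$ whenever $|R|\leq\lambda$. Fix a map $b\colon\lambda\to\lambda\times\lambda$ all of whose fibers are unbounded.

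We define a chain of P-subrings $(R_\alpha)_{\alpha\leq\lambda}$, starting from $R_0$ and taking unions at limit ordinals. Once $R_\beta$ is defined, list the elements of $\bigsqcup_iH_i(x;T/R_\beta)$ as $(\eta_{\beta,\gamma})_{\gamma<\lambda}$, allowing repetitions. If $b(\alpha)=(\beta,\gamma)$ with $\beta\leq\alpha$, obtain $R_{\alpha+1}$ by applying Lemma \ref{lem:step} to $R_\alpha$ and the image of $\eta_{\beta,\gamma}$. Otherwise let $R_{\alpha+1}=R_\alpha$. The lemma applies because $|R_\alpha|\leq\max(\aleph_0,|\alpha|)$, so that $R_\alpha$ is small for $\alpha<\lambda$.

Every class is eventually killed, so $H_\bullet(x;T/R_\lambda)=0$. Equivalently, $H_\bullet(x;R_\lambda)\cong H_\bullet(x;T)$. In degree zero this says that $R_\lambda/(x)=k$. Let $A\subseteq T$ be the localization of $R_\lambda$ at $(x)$. Localizing does not change the Koszul homology, so $H_\bullet(x;T/A)=0$.

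We claim that $T$ is flat over $A$. The exact triangles relating the Koszul complexes on $a$, on $aa'$ and on $a'$ show that $H_\bullet(x_1^s,\dots,x_n^s;T/A)=0$ for all $s$. Passing to the colimit, the map of extended \v Cech complexes $\check C(x;A)\to\check C(x;T)$ is a quasi-isomorphism. Hence there is an exact triangle
\[
\check C(x;A)\longrightarrow T\longrightarrow\Big[\bigoplus_jT[1/x_j]\to\bigoplus_{j<l}T[1/x_jx_l]\to\cdots\Big]\xrightarrow{+1}.
\]
Both outer terms are bounded complexes of flat $A$-modules in cohomological degrees $\geq0$. So $H^{-1}(M\otimes^{\mathbf L}_AT)=0$ for every $A$-module $M$, which proves the claim. The local map $A\to T$ is then faithfully flat, so $A$ is Noetherian. Since $A/(x)=T/(x)T=k$, flatness gives $\wh A=T$.

The ring $A$ is the directed union of the rings $R=C[1/s]$, with $C\subseteq R_\lambda$ as in Definition \ref{def:P}(2) and $s\in C\setminus\fm$. Each $R[1/x_j]$ is a principal localization of a polynomial ring over $\Pi[x]$, which proves (1). For $\fq\in\Spec^\circ A$, the Noetherian ring $A_\fq$ is a filtered colimit of the regular local rings $R_{\fq\cap R}$ along local maps, so it is regular \cite[Tag 07DX]{Stacks}. This proves (2). By Definition \ref{def:P}(3), the maximal ideal of $A_{\fp\cap A}$ is generated by $\fp_0$, which proves (3).

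Suppose that $\depth T\geq2$. The regular domain $A[1/x_1]$ has Picard group $\varinjlim\Pic R[1/x_1]=0$, so it is a UFD. By Nagata's criterion it suffices to prove that $x_1$ is prime in $A$. Multiplication by $x_2$ is injective on each $(R/x_1R)[1/x_j]$, hence on each $(A/x_1A)[1/x_j]$. As $\depth A/x_1A\geq1$, it is injective on $A/x_1A$. So $A/x_1A$ embeds in $\varinjlim(R/x_1R)[1/x_2]$. Each term of this colimit is a localization of a polynomial ring over $\Pi$, so $A/x_1A$ is a domain. Finally, a normal local domain of positive dimension is a DVR or has depth at least two.
\end{proof}

\section{Splinter precompletions}\label{sec:splinter}

In this section we prove Theorems \ref{main:splinter} and \ref{main:perfectoid}. The first rests on Elkik's approximation theorem, which does not require excellence.

\begin{theorem}\label{thm:elkik}\cite[Th\'eor\`eme 2 bis]{Elk73}
Let $H$ be a Henselian local ring with completion $T$, and let $C$ be a finitely generated $H$-algebra. Let $\varphi\colon C\to T$ be an $H$-algebra map which sends $\Spec^\circ T$ into the smooth locus of $C$ over $H$. Then for every $s$ there is an $H$-algebra map $C\to H$ congruent to $\varphi$ modulo $\fm^s$.
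\end{theorem}

\begin{theorem}\label{thm:splinter}
If $\dim T\geq1$, the following are equivalent:
\begin{enumerate}
\item $T$ is the completion of a local splinter;
\item $T$ is the completion of a local splinter which is a UFD with an isolated singularity;
\item $T$ is admissible and $T\to S$ splits for every smoothly defined finite $T$-algebra $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). Then $T$ is the completion of a domain, so it is admissible. The Henselization of a local splinter is a splinter \cite[Theorem B]{DT23}, so $T=\wh H$ for a Henselian splinter $H$.

Let $S=T\otimes_RR'$ be smoothly defined and fix $s\geq1$. Theorem \ref{thm:elkik}, applied to $H\otimes_\Pi R$, gives a map $R\to H$ which agrees with $R\to T$ modulo $\fm^s$. The resulting finite map $H\to H\otimes_RR'$ is surjective on spectra. It is therefore injective, and so it splits. Its reduction modulo $\fm^s\cap H$ is $T/\fm^s\to S/\fm^sS$, which thus splits too. Hence $u\otimes1\neq0$ in $(0:_E\fm^s)\otimes_TS$ for all $s$. It follows that $u\otimes1\neq0$ in $E\otimes_TS$, which proves (3).

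Assume (3), and let $A$ be given by Theorem \ref{thm:construction} for any choice of $\fp$. A module-finite extension $A\subseteq A'$ is finitely presented. So $A'\cong A\otimes_RR'$ for some $R$ as in Theorem \ref{thm:construction}(1) and some finite $R$-algebra $R'$. The map $R\to R'$ is injective because $R\to A'$ is. Thus $T\otimes_AA'$ is smoothly defined, and (3) shows that $u\otimes1\neq0$ in $E\otimes_AA'$. Hence $A$ is a splinter. It is then normal, and so a UFD.
\end{proof}

\subsection{A perfectoid criterion}
For the rest of this section $k$ has characteristic $p>0$. We use perfectoid rings in the sense of \cite[\S2.1]{CS24}. An $\F_p$-algebra is perfectoid if and only if it is perfect. The $p$-adic completions of absolutely integrally closed domains, and of $W(k')[p^{1/p^\infty}]$ for a perfect field $k'$, are perfectoid. Here a ring is \emph{absolutely integrally closed} if every monic polynomial of positive degree over it has a root. We need three further facts.
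\begin{enumerate}
\item[(P1)] Perfectoid rings are reduced and $p$-adically complete, and $p$-completed tensor products of perfectoid rings over a perfectoid ring are perfectoid. Let $B$ be perfectoid and let $g_1,\dots,g_r\in B$ have compatible $p$-power roots. Then the $p$-adic completions of $B[X^{1/p^\infty}]$ and of $B/(g_1^{1/p^\infty},\dots,g_r^{1/p^\infty})$ are perfectoid, and so is the $(p,g_1,\dots,g_r)$-adic completion of $B$. See \cite[\S2.1, especially Proposition 2.1.11]{CS24}.
\item[(P2)] (Andr\'e's flatness lemma.) Every perfectoid ring $B$ maps to an absolutely integrally closed perfectoid ring $B'$ with $B/p^s\to B'/p^s$ faithfully flat for all $s$ \cite[Theorem 7.14]{BS22}.
\item[(P3)] (Arc descent.) Every perfectoid ring $B$ maps to a perfectoid ring $W$ which is a product of valuation rings, in such a way that $B$ is the equalizer of the two maps $W\to W\wh\otimes_BW$. See \cite[Proposition 8.10]{BS22} and the discussion preceding it.
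\end{enumerate}

We follow the pattern of the proofs of the direct summand theorem in \cite{And18,Ma}: a finite extension is made to split up to roots of an element $g$. The first lemma is a form of excision for perfectoid rings (cf.\ \cite[\S8]{BS22}).

\begin{lemma}\label{lem:retract}
Let $B$ be perfectoid, let $g\in B$, and let $C$ be the integral closure of $B$ in $B[1/g]$. For each $h\in\sqrt{gB}$ there is a $B$-linear map $C\to B$ sending $1$ to $h$.
\end{lemma}

\begin{proof}
Let $W=\prod V_i$ be as in (P3). For $y\in C$ define $y'\in W$ as follows. If $g\neq0$ in $V_i$, let $y'_i$ be the image of $y$ in $\Frac V_i$, which lies in $V_i$ by integrality. Otherwise let $y_i'=0$. The map $y\mapsto y'$ is $B$-linear.

If $y=a/g^s$, then $g^{s+1}y'=ga$. So $g^{s+1}$ kills $\delta=y'\otimes1-1\otimes y'\in W\wh\otimes_BW$. Then $h\delta$ is nilpotent, hence zero by (P1), and $hy'\in B$ by (P3). The map $y\mapsto hy'$ sends $1$ to $h$, because $h$ vanishes in every $V_i$ in which $g$ vanishes.
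\end{proof}

We will need $g$ to lie outside a given prime which may contain $p$. The next lemma arranges this even for extensions that are ramified along $p$.

\begin{lemma}\label{lem:tower}
Let $V$ be a field, or a DVR of mixed characteristic $(0,p)$ with infinite residue field. Let $V\subseteq V'$ be a module-finite extension of domains and let $D$ be an absolutely integrally closed $V$-algebra. Then there is a $V$-algebra map $V'\to D$.
\end{lemma}

\begin{proof}
Any ring map $C\to D$ extends to $C[Z]/(f)$ when $f$ is monic of positive degree. If $V$ is a field, then $V'$ is a tower of such extensions and we are done.

Let $V$ be a DVR with uniformizer $\pi$. Lift a $p$-basis of $V/\pi V$ to elements $b_i\in V$, and put
\[
V_1=V[Z_{i,e}\mid e\geq1]/(Z_{i,1}^p-b_i,\ Z_{i,e+1}^p-Z_{i,e}).
\]
Then $V\to D$ extends to $V_1$. The ring $V_1$ is a directed union of finite free $V$-algebras which are fields modulo $\pi$, and these are DVRs with uniformizer $\pi$. So $V_1$ is a DVR with uniformizer $\pi$. Its residue field $\ell$ is the perfect closure of $V/\pi V$.

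Let $V_2$ be the integral closure of $V_1$ in a finite extension of $\Frac V_1$ containing $V'$. Then $V'\subseteq V_2$, and $V_2$ is a Dedekind domain finite over $V_1$, as the characteristic is zero. Since $\ell$ is perfect, $V_2/\pi V_2\cong\prod_j\ell_j[Z]/(Z^{e_j})$ with each $\ell_j/\ell$ finite and separable. Since $\ell$ is infinite, we may write $\ell_j\cong\ell[Z]/(f_j)$ with pairwise distinct monic irreducible $f_j$. Then $V_2/\pi V_2\cong\ell[Z]/(\prod_jf_j^{e_j})$. By Nakayama's lemma $V_2=V_1[\theta]$ for some $\theta$. So $V_2\cong V_1[Z]/(f)$, where $f$ is the minimal polynomial of $\theta$, and $V_1\to D$ extends to $V_2$.
\end{proof}

For an absolutely integrally closed perfectoid $T$-algebra $B$, define
\[
\fa_B=\{h\in B\mid u\otimes h=0\text{ in }E\otimes_TB\},\qquad J_B=\{g\in T\mid\sqrt{gB}\subseteq\fa_B\}.
\]
The set $J_B$ is modeled on the splitting prime of Aberbach and Enescu \cite{AE05}. Fayolle \cite{Fay25} has developed splitting primes for perfectoid pure rings.

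\begin{lemma}\label{lem:J}
We have $\sqrt{J_BB}\subseteq\fa_B$. Consequently $J_B$ is a radical ideal of $T$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r\in J_B$. Choose compatible $p$-power roots of them in $B$, and let $\fb$ be the ideal generated by all these roots. Then $\fb+pB\subseteq\fa_B$. The $p$-adic completion of $B/\fb$ is reduced by (P1), and it maps to $B/(\fb+pB)$. Hence $\sqrt{\fb}\subseteq\fb+pB\subseteq\fa_B$, which gives the first claim. It follows that $J_B$ is the contraction of $\sqrt{J_BB}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $B$ be an absolutely integrally closed perfectoid $T$-algebra, and suppose $J_B\subseteq\fp\in\Spec^\circ T$. Let $A$ be a precompletion of $T$ which is a domain, and assume that $A_{\fp\cap A}$ is a field or a DVR of mixed characteristic. Then $A$ is a splinter. If $A$ has characteristic $p$, it is strongly $F$-regular.
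\end{proposition}

\begin{proof}
Let $A\subseteq A'$ be a module-finite extension. To split it we may pass to the quotient by a prime lying over $(0)$, and so assume that $A'$ is a domain. The residue field of $V=A_{\fp\cap A}$ is infinite, since $\fp\cap A$ is not maximal. The localization $B\otimes_AV$ of $B$ is absolutely integrally closed. So Lemma \ref{lem:tower} gives an $A$-algebra map $A'\to B\otimes_AV$. By finite presentation it factors through $B[1/g]$ for some $g\in A\setminus\fp$, and the image of $A'$ there is integral over $B$.

As $g\notin J_B$, there is an $h\in\sqrt{gB}$ with $u\otimes h\neq0$. Lemma \ref{lem:retract} yields an $A$-linear map $A'\to B$ sending $1$ to $h$. Therefore $u\otimes1\neq0$ in $E\otimes_AA'$, and $A\to A'$ splits.

In characteristic $p$, the ring $B$ is perfect and $\fp\cap A=(0)$. If $0\neq c\in A$, then $\sqrt{cB}=\bigcup_qc^{1/q}B$ is not contained in $\fa_B$. So for some $q$ the element $u\otimes c^{1/q}$ is nonzero in $E\otimes_AB$, and hence in $E\otimes_AA^{1/q}$.
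\end{proof}

\begin{theorem}\label{thm:perfectoid}
Assume that $p$ is zero or a nonzerodivisor in $T$. Suppose there are a perfectoid $T$-algebra $B$ and $h\in\sqrt{\fm B}$ such that $T\to B$, $1\mapsto h$, is pure. Then $T$ is the completion of a local UFD $A$ such that $A$ and its Henselization $A^{\mathrm h}$ are splinters with an isolated singularity. In characteristic $p$, both are strongly $F$-regular.
\end{theorem}

\begin{proof}
The structure map $T\to B$ is injective, so $T$ is reduced. Also $\fm\neq0$, since $h\neq0$ and $B$ is reduced. Hence $T$ is admissible.

Every element of $E\otimes_TB$ is killed by a power of $p$, so $E\otimes_TB\to E\otimes_TB'$ is injective for $B'$ as in (P2). We may thus assume that $B$ is absolutely integrally closed. Since $h\notin\fa_B$, Lemma \ref{lem:J} shows that the radical ideal $J_B$ does not contain $\fm$. So $J_B$ lies in a nonmaximal prime $\fp$.

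Let $A$ be given by Theorem \ref{thm:construction} for this $\fp$. Proposition \ref{prop:criterion} applies to $A$, which is therefore normal and a UFD. Then $A^{\mathrm h}$ is a normal domain with completion $T$. It is ind-\'etale over $A$, so it inherits properties (2) and (3) of Theorem \ref{thm:construction}, and Proposition \ref{prop:criterion} applies to it as well.
\end{proof}

\begin{corollary}\label{cor:powerseries}
Let $T_0$ be a complete local ring of residue characteristic $p$ in which $p$ is zero or a nonzerodivisor. If $T_0$ is perfectoid pure, then Theorem \ref{thm:perfectoid} applies to $T=T_0\llbracket X\rrbracket$. Conversely, if $T$ is the completion of a splinter, then $T_0$ is perfectoid pure.
\end{corollary}

\begin{proof}
Let $T_0\to B_0$ be pure with $B_0$ perfectoid. The $(p,X)$-adic completion $B$ of $B_0[X^{1/p^\infty}]$ is a perfectoid $T$-algebra. The element $h=X^{1/p}$ generates a free $B_0\llbracket X\rrbracket$-summand of $B$. The map $T\to B_0\llbracket X\rrbracket$ is pure modulo every power of $X$, hence pure, as $E$ is $X$-power torsion. So $1\mapsto h$ is pure.

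Conversely, let $T=\wh A$ with $A$ a splinter, and let $A^+$ be the integral closure of $A$ in an algebraic closure of $\Frac A$. The $(\fm\cap A)$-adic completion $B$ of $A^+$ is a perfectoid $T$-algebra by (P1), and $E\otimes_TB=E\otimes_AA^+$. Since $A\to A^+$ is pure, so is $T\to B$, and so is $T_0\to T\to B$.
\end{proof}

\section{Weakly \texorpdfstring{$F$}{F}-regular precompletions}\label{sec:wfr}

In this section $T$ has characteristic $p>0$. As in \cite{LR01,LS24}, put
\[
M_{I,z}=\{c\in T\mid cz^q\in I^{[q]}\text{ for all }q\gg0\}.
\]
This ideal depends only on the class of $z$ modulo $I$. If $T$ is reduced, it has an \emph{approximately Gorenstein sequence} \cite[Theorem 1.7]{Hoc77}. This is a descending chain of irreducible $\fm$-primary ideals $I_s$ cofinal with the powers of $\fm$. We write $y_s$ for a lift of a generator of the socle of $T/I_s$. Condition (4) below is the hypothesis of \cite[Theorem B]{LS24}.

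\begin{theorem}\label{thm:wfr}
If $\dim T\geq1$, the following are equivalent:
\begin{enumerate}
\item $T$ is the completion of a weakly $F$-regular local ring;
\item $T$ is the completion of an $F$-regular local UFD with an isolated singularity;
\item $\fm\not\subseteq M_{I,z}$ whenever $I$ is $\fm$-primary and $z\notin I$;
\item $T$ is reduced and, for some (equivalently, every) approximately Gorenstein sequence, $y_s^q\notin I_s^{[q]}$ for all $s$ and $q$, and all $M_{I_s,y_s}$ lie in one nonmaximal prime $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Let $A$ be a weakly $F$-regular precompletion, which is necessarily a domain. Suppose that $I$ is $\fm$-primary and $\fm\subseteq M_{I,z}$. We may assume $z\in A$, and $I=JT$ for $J=I\cap A$. For $0\neq c\in\fm\cap A$ and $q\gg0$ we have $cz^q\in J^{[q]}T\cap A=J^{[q]}$. So $z\in J^*=J$. Thus (1) implies (3).

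Assume (3). Then every $\fm$-primary ideal is Frobenius closed. Hence $T$ is reduced, and $y_s^q\notin I_s^{[q]}$ for any approximately Gorenstein sequence. Put $M_s=M_{I_s,y_s}$. If $c^py_s^{pq}\in I_s^{[pq]}$, then $cy_s^q\in I_s^{[q]}$, so $M_s$ is radical.

The annihilator of $I_s$ in $T/I_{s+1}$ is the injective hull of $k$ over $T/I_s$, so it is isomorphic to $T/I_s$. Hence there is a $b\in T$ with $bI_s\subseteq I_{s+1}$ and $by_s\equiv y_{s+1}$ modulo $I_{s+1}$. Multiplying by $b^q$ shows that $M_s\subseteq M_{s+1}$. This ascending chain stabilizes at a radical ideal which does not contain $\fm$, and such an ideal lies in a nonmaximal prime. So (4) holds for every sequence.

Assume (4) for one sequence. Then $T$ is admissible, and Theorem \ref{thm:construction} gives a precompletion $A$ with $\fp\cap A=(0)$. We argue as in \cite[Theorem 2.18]{LS24}. We may take $y_s\in A$. Since $M_{I_s,y_s}\cap A=(0)$, the socle generator $y_s$ is not in $(I_s\cap A)^*$. So the members of the approximately Gorenstein sequence $\{I_s\cap A\}$ are tightly closed, which implies that $A$ is weakly $F$-regular \cite[Lemma 2.17]{LS24}. In particular $A$ is normal, hence a UFD. Its localizations at nonmaximal primes are regular, so it is $F$-regular.
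\end{proof}

\subsection{A splinter which is not weakly \texorpdfstring{$F$}{F}-regular}
Let $\Delta$ be a simplicial complex with vertices $1,\dots,n$, where $n\geq1$, and let
\[
k\llbracket\Delta\rrbracket=k\llbracket z_1,\dots,z_n\rrbracket\Big/\Big(\prod_{i\in G}z_i\ \Big|\ G\notin\Delta\Big)
\]
be its complete Stanley--Reisner ring. The complex $\Delta$ is a \emph{cone} if some vertex lies in every facet. It is \emph{collapsible} if it can be reached from a single vertex through a chain of subcomplexes, each obtained from the previous one by adding two new faces $G\subset F$ with $|F|=|G|+1$.

We use two results of Huneke and Lyubeznik on Noetherian domains $R$ of characteristic $p$. A local cohomology class of $R$ which is fixed by Frobenius dies in some module-finite extension \cite[Lemma 2.2]{HL07}. If $R$ is regular and local, then every system of parameters is a regular sequence on $R^+$ \cite[Corollary 2.3]{HL07}, so that $R^+$ is flat over $R$. Neither result requires excellence.

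\begin{theorem}\label{thm:SR}
Let $T=k\llbracket\Delta\rrbracket$, where $k$ has characteristic $p>0$.
\begin{enumerate}
\item $T$ is the completion of a weakly $F$-regular ring if and only if $\Delta$ is a cone.
\item If $T$ is the completion of a splinter, then $\wt H^i(\Delta;\F_p)=0$ for all $i$.
\item If $\Delta$ is collapsible, then every precompletion of $T$ which is a domain with an isolated singularity is a splinter.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\Delta$ is a cone, then $T$ is a power series ring over an $F$-pure ring, and Corollary \ref{cor:powerseries} applies. Otherwise each vertex is missed by some facet, so each ideal $\Ann(z_i)$ is nonzero. For $s\gg0$ none of these ideals lies in $I_s$. Then $y_s\in I_s+\Ann(z_i)$, so $z_iy_s^q\in I_s^{[q]}$ for all $i$ and $q$. Thus condition (3) of Theorem \ref{thm:wfr} fails.

(2) Let $T=\wh A$ with $A$ a splinter. By Hochster's formula \cite[\S5.3]{BH98}, the group $\wt H^i(\Delta;\F_p)$ embeds in $H^{i+1}_\fm(T)=H^{i+1}_{\fm\cap A}(A)$. Its elements are represented by \v Cech cocycles on $z_1,\dots,z_n$ with entries in $\F_p$, so they are fixed by Frobenius. Each of them dies in a finite extension of $A$. That extension splits, so they are zero.

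(3) Let $A$ be such a precompletion. For $F\in\Delta$, including $F=\emptyset$, put
\[
T_F=T/(z_i\mid i\notin F)=k\llbracket z_i\mid i\in F\rrbracket,\qquad P_F=(T_F\otimes_AA^+)_{\mathrm{perf}},
\]
where the subscript denotes the colimit along Frobenius. The ring $P_F$ is integral over $T_F$, and $\Spec P_F\to\Spec T_F$ is surjective. If $F=G\sqcup\{i\}$, then $P_G=P_F/(z_i^{1/p^\infty})$.

\emph{Step 1. If $j<|F|$, then $H^j_\fm(P_F)$ is killed by $z_i^{1/q}$ for all $i$ and $q$.}

Let $\xi\in H^j_\fm(P_F)$, and let $\Phi$ denote the Frobenius action on this module, which is bijective. There are an $e_0$ and a finite $A$-subalgebra $A'\subseteq A^+$ such that $\Phi^{e_0}(\xi)$ comes from $H^j_\fm(T_F\otimes_AA')$. The same then holds for $\Phi^e(\xi)$ for all $e\geq e_0$.

Let $\iota\colon A'\to A^+$ be the inclusion. Let $\fc$ be the ideal of those $a\in A$ for which $a\iota$ factors through a finite free $A$-module. For $\fq\in\Spec^\circ A$ the module $(A^+)_\fq=(A_\fq)^+$ is flat over $A_\fq$, so $\iota_\fq$ factors through a finite free module. Clearing denominators gives $\fc\not\subseteq\fq$. Hence $\fc T\supseteq\fm^s$ for some $s$.

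Since $H^j_\fm(T_F)=0$, the ideal $\fc$ kills the image of $H^j_\fm(T_F\otimes_AA')$ in $H^j_\fm(T_F\otimes_AA^+)$. So $z_i^s\Phi^e(\xi)=0$ for all $e\geq e_0$. Applying $\Phi^{-e}$ gives $z_i^{s/p^e}\xi=0$ for all $e\geq e_0$, as required.

\emph{Step 2. If $F=G\sqcup\{i\}$ and $N=\ker(P_F\to P_G)$, then $H^j_\fm(N)=0$ for $j<|F|$.}

As $P_F$ is reduced, $N=\bigcup_qz_i^{1/q}P_F$ is the colimit of copies of $P_F$ along multiplication by the elements $z_i^{1/q-1/(pq)}$. These maps are zero on $H^j_\fm$ by Step 1.

\emph{Step 3. A nonzero class.}

For a subcomplex $\Gamma\subseteq\Delta$, let $D_\Gamma$ be the complex which has $\bigoplus_{F\in\Gamma,\,|F|=j}P_F$ in cohomological degree $-j$. Its differential is given by the surjections $P_F\to P_{F\setminus\{i\}}$ with the simplicial signs. The degree zero term $P_\emptyset$ is a subcomplex killed by $\fm$. Let $\varepsilon_\Gamma$ be the image of $1\in P_\emptyset$ in the hypercohomology module $H^0_\fm(D_\Gamma)$. We claim that $\varepsilon_\Delta\neq0$.

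If $\Gamma$ is a single vertex $i$, there is an exact sequence $H^0_\fm(P_{\{i\}})\to P_\emptyset\to H^0_\fm(D_\Gamma)$. An element of $P_{\{i\}}$ mapping to $1$ is a unit, because $P_{\{i\}}$ is integral over $k\llbracket z_i\rrbracket$. No power of $z_i$ kills a unit, because $\Spec P_{\{i\}}\to\Spec k\llbracket z_i\rrbracket$ is surjective. So $\varepsilon_\Gamma\neq0$.

If $\Gamma$ is obtained from $\Gamma'$ by adding $G\subset F$, then $D_\Gamma/D_{\Gamma'}$ is quasi-isomorphic to $N[|F|]$, with $N$ as in Step 2. Thus $H^{-1}_\fm(D_\Gamma/D_{\Gamma'})=H^{|F|-1}_\fm(N)=0$, and $H^0_\fm(D_{\Gamma'})\to H^0_\fm(D_\Gamma)$ is injective. The claim follows by induction.

\emph{Step 4. Purity.}

Define $\omega^\bullet$ in the same way as $D_\Delta$, with $T_F$ in place of $P_F$. This is the normalized dualizing complex of $T$ (see \cite{OY09} and \cite[\S5.7]{BH98}), so $H^0_\fm(\omega^\bullet)\cong E$. The map $\omega^\bullet\to D_\Delta$ induces a $T$-linear map $E\to H^0_\fm(D_\Delta)$ which sends the class of $1\in T_\emptyset=k$ to $\varepsilon_\Delta$. That class is therefore nonzero, and it is killed by $\fm$, so we may take it to be $u$. The target is an $A^+$-module, so the map factors through $E\otimes_AA^+$. Hence $u\otimes1\neq0$ there. Thus $A\to A^+$ is pure, and $A$ is a splinter.
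\end{proof}

\begin{corollary}\label{cor:tree}
Let $\Delta$ be a graph with at least one edge and let $k$ have characteristic $p>0$. Then $k\llbracket\Delta\rrbracket$ is the completion of a splinter if and only if $\Delta$ is a tree. It is the completion of a weakly $F$-regular ring if and only if $\Delta$ is a star. In particular,
\[
k\llbracket a,b,c,d\rrbracket/(ac,ad,bd)
\]
is the completion of a two-dimensional local UFD which is a splinter and is not weakly $F$-regular.
\end{corollary}

\begin{proof}
A graph with vanishing reduced cohomology is a tree, trees are collapsible, and the cones among graphs are the stars. Now apply Theorems \ref{thm:construction} and \ref{thm:SR}. The displayed ring corresponds to the path with vertices $a,b,c,d$ in this order.
\end{proof}

\begin{remark}
In the displayed ring let $I=(a-d,b,c)$. Then $a\notin I$, while $\fm a^q\subseteq((a-d)^q)$ for all $q$. So $I\cap A$ is not tightly closed in any precompletion $A$ which is a domain.
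\end{remark}

\section{Noncatenary splinters in prime and mixed characteristic}\label{sec:noncatenary}

We now prove Theorem \ref{main:chains}. For a Henselian domain, the chain lengths can be read off from the completion. This belongs to the classical theory of chain conditions (see \cite{Sey70,RM76}), and we include a proof of the form we need.

\begin{lemma}\label{lem:lengths}
Let $H$ be a Henselian local domain of positive dimension with completion $T$. The lengths of the maximal chains of primes of $H$ are exactly the numbers $\dim T/P$, where $P$ is a minimal prime of $T$.
\end{lemma}

\begin{proof}
Let $(0)=\fq_0\subsetneq\dots\subsetneq\fq_e$ be a maximal chain in $H$. Starting from $Q_e=\fm$, choose $Q_i\subseteq Q_{i+1}$ minimal over $\fq_iT$. By flatness $Q_i$ lies over $\fq_i$, and $\Height(Q_{i+1}/\fq_iT)=\Height(\fq_{i+1}/\fq_i)=1$. So the $Q_i$ form a maximal chain in $T$. As $T$ is catenary, $\dim T/Q_0=e$.

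Conversely, let $P$ be a minimal prime with $\dim T/P=e$, and let $P'$ be the intersection of the other minimal primes. Then $\dim T/(P+P')\leq e-1$. Nonmaximal primes of $T$ contract to nonmaximal primes of $H$. So by prime avoidance there are $y_1,\dots,y_{e-1}\in\fm\cap H$ with $\dim T/(P,y)=1$ and $V(P,P',y)\subseteq\{\fm\}$. The set $Z=V(P,y)\setminus\{\fm\}$ is nonempty, open and closed in $\Spec^\circ T/(y)$.

We claim that $Z$ is the preimage of an open and closed subset of $\Spec^\circ H/(y)$. Let $C$ be the ring of global functions on $\Spec^\circ H/(y)$, so that $Z$ corresponds to an idempotent $\varepsilon\in C\otimes_HT$. Let $\overline H\subseteq C$ and $\overline T\subseteq C\otimes_HT$ be the images of $H$ and $T$. The module $C/\overline H$ is supported at the closed point, so it equals $(C\otimes_HT)/\overline T$. Its submodule $\overline T[\varepsilon]/\overline T$ has finite length. Hence $H'=C\cap\overline T[\varepsilon]$ is a finite $H$-algebra with $H'\otimes_HT=\overline T[\varepsilon]$. Since $H$ is Henselian, $H'$ is a product of local rings and has the same idempotents as its completion. So $\varepsilon\in C$, proving the claim.

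Take $Q\in Z$ and let $\fq=Q\cap H$. By the claim, $V(\fq T)\setminus\{\fm\}\subseteq Z$. Hence $\dim H/\fq=1$ and $Q$ is minimal over $\fq T$. Since $P$ is the only minimal prime in $Q$, we get $\Height\fq=\Height Q=e-1$. So $H$ has a maximal chain of length $e$ through $\fq$.
\end{proof}

\begin{theorem}\label{thm:chains}
Let $k$ be a field of characteristic $p>0$. Let $\Lambda$ be either $k\llbracket\pi\rrbracket$, or a Cohen ring of $k$ with $\pi=p$. Let $L$ be a finite nonempty set of integers $\geq2$. There is a Henselian local splinter $H$ with an isolated singularity, with the same characteristic and residue field as $\Lambda$, such that:
\begin{enumerate}
\item $L$ is the set of lengths of the maximal chains of primes of $H$;
\item $H$ is a UFD if $\min L\geq3$;
\item $H$ is strongly $F$-regular if $\Lambda=k\llbracket\pi\rrbracket$.
\end{enumerate}
\end{theorem}

\begin{proof}
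Let $T_0=\Lambda\llbracket w\rrbracket$, where $w$ is one variable if $\min L\geq3$ and is omitted if $\min L=2$. For each $e\in L$ take a block $X_e$ of $e-\dim T_0\geq1$ variables, and let $X$ be the union of the blocks. Let $\Sigma$ be the set of products of two variables from different blocks, and put
\[
T=T_0\llbracket X\rrbracket/(\Sigma),\qquad T_e=T_0\llbracket X_e\rrbracket.
\]
Then $T$ is the fiber product of the regular rings $T_e$ over $T_0$. The $T_e$ are the quotients of $T$ by its minimal primes, $\dim T_e=e$, and $\pi$ is a nonzerodivisor of $T$.

We verify the hypothesis of Theorem \ref{thm:perfectoid}. Let $k'$ be the perfect closure of $k$. Choose a flat local map $\Lambda\to\Lambda'$, where $\Lambda'$ is $k'\llbracket\pi\rrbracket$ or $W(k')$ according to the characteristic. Put
\[
G=\Lambda'[w,X]/(\Sigma),\qquad G_\infty=\Lambda'[\pi^{1/p^\infty}][w^{1/p^\infty},X^{1/p^\infty}]/(\sigma^{1/p^\infty}\mid\sigma\in\Sigma).
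\]
The ring $G_\infty$ has a $\Lambda'$-basis of elements $\pi^a\mu$. Here $a\in\Z[1/p]\cap[0,1)$, and $\mu$ is a monomial with nonnegative exponents in $\Z[1/p]$ which involves at most one block. The basis elements with $a=1/p$ and with integral exponents in $\mu$ span a $G$-module direct summand, which is free on $\pi^{1/p}$.

Let $\wh G$ and $B$ be the $(\pi,w,X)$-adic completions of $G$ and $G_\infty$. Then $B$ is perfectoid by (P1), and the map $\wh G\to B$, $1\mapsto\pi^{1/p}$, splits. As $T\to\wh G$ is faithfully flat, Theorem \ref{thm:perfectoid} applies with $h=\pi^{1/p}$. Let $H$ be the Henselian splinter which it provides. Then (3) holds, and (1) follows from Lemma \ref{lem:lengths}.

Now assume $\min L\geq3$, so that $T_0$ is regular of dimension two. We first show that every line bundle $\mathcal L$ on $U=\Spec^\circ T$ is trivial. Since $T_e$ is regular, $\mathcal L$ has a trivializing section on $\Spec^\circ T_e$. The restrictions of these sections to $\Spec^\circ T_0$ differ by units of $\Gamma(\Spec^\circ T_0,\cO)=T_0$. As $T_0\subseteq T_e$, we can rescale the sections so that the restrictions agree. They then glue to a trivialization of $\mathcal L$.

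Let $\fq$ be a height one prime of $H$. It is invertible on the regular scheme $\Spec^\circ H$, so $\fq T$ is invertible on $U$. Since $H$ is normal, $\depth H\geq2$. Also $\depth H/\fq\geq1$, so the module $\fq$ has depth at least two. Therefore $\fq T=\Gamma(U,\fq\cO_U)\cong\Gamma(U,\cO_U)=T$. Hence $\fq$ is principal, which proves (2).
\end{proof}

\begin{remark}\label{rem:sharp}
A local domain with a maximal chain of length one has dimension one. If a local UFD has a maximal chain of length two, then the middle prime is principal with a one-dimensional quotient, so the ring has dimension two. In either case all maximal chains have the same length. Thus Theorem \ref{thm:chains} realizes every set of lengths that occurs for a noncatenary local domain, and realizes by a UFD every set that occurs for a noncatenary local UFD.
\end{remark}

We finish the proof of Theorem \ref{main:notwfr}.

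\begin{corollary}\label{cor:both}
In every prime characteristic there is a three-dimensional local splinter which is neither catenary nor weakly $F$-regular.
\end{corollary}

\begin{proof}
The complex $\Delta$ with facets $\{1,2,3\}$, $\{3,4\}$ and $\{4,5\}$ is collapsible and is not a cone. By Theorems \ref{thm:construction} and \ref{thm:SR}(3), $k\llbracket\Delta\rrbracket$ is the completion of a splinter. The Henselization of this ring is a splinter \cite[Theorem B]{DT23}. It is not weakly $F$-regular by Theorem \ref{thm:SR}(1), and it has maximal chains of lengths two and three by Lemma \ref{lem:lengths}.
\end{proof}

\section{Questions}\label{sec:questions}

Our methods leave the following problems open.

\begin{question}
Parts (2) and (3) of Theorem \ref{thm:SR} leave a gap when $\dim\Delta\geq2$. If $\Delta$ triangulates the dunce hat, which is contractible but not collapsible, is $k\llbracket\Delta\rrbracket$ the completion of a splinter?
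\end{question}

\begin{question}
By Corollary \ref{cor:tree}, the completion of a splinter of positive dimension need not satisfy the hypothesis of Theorem \ref{thm:perfectoid}. Must it do so if it is Gorenstein of mixed characteristic?
\end{question}

\begin{question}
Ogoma's example is a Nagata ring. Is there a noncatenary Nagata splinter of positive residue characteristic?
\end{question}

\end{document}
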